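\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}

\def\E{\mathbf{E}}
\def\Pr{\mathbf{Pr}}
\def\Var{\mathbf{Var}}
\def\D{\Delta}
\def\g{\gamma}
\def\G{\Gamma}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\cP{{\cal P}}
\def\cS{{\cal S}}
\def\cW{{\cal W}}
\def\sm{\setminus}

\begin{document}

\title{The worst case cover time of the edge-process.\\
Even degree graphs without an expansion hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em edge-process} (or $E$-process) is a walk which leaves its current vertex by an unvisited edge if it can, and by a uniformly random edge if it cannot. The unvisited edge is selected by a rule, which may be an on-line adversary.

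Let $G$ be a connected $n$ vertex graph whose degrees are even and bounded. Call a connected even degree subgraph a {\em trap} if it contains every edge at some vertex. Berenbrink, Cooper and Friedetzky bounded the vertex cover time of any $E$-process on $G$ by $O(n+n\log n/(\ell\g))$, where $\ell$ is the least size of a trap and $\g$ is the eigenvalue gap.

We determine the cover time under the worst rule, up to a constant factor, for every such graph of minimum degree at least 4. It is
\[
\Theta\left(n(1+M_G^2)\right),\qquad M_G=\E \max_{H \text{ a trap}}\ \min_{x\in H}\phi_x,
\]
where $\phi$ is the Gaussian free field on $G$. It follows that any $E$-process has cover time $O\big(n\log n\,(1/\ell+e^{-c\ell}/\sqrt\g)\big)$. Thus for $\ell=\Omega(\log n)$ a polynomially small eigenvalue gap is enough for linear cover time. Both results fail if vertices of degree 2 are allowed, and in that case we give the optimal bound in terms of $\ell$ and $\g$.
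\end{abstract}

\section{Introduction}

A simple random walk takes no account of where it has already been. The {\em edge-process} ($E$-process) of Berenbrink, Cooper and Friedetzky \cite{BCF}, called the greedy random walk by Orenshtein and Shinkar \cite{OS}, remembers which edges it has crossed and moves as follows.
\begin{quote}
If some edge at the current vertex has not yet been crossed, a rule $\cal A$ selects one such edge, and the walk crosses it.

Otherwise the walk crosses a uniformly random edge at the current vertex.
\end{quote}
The rule may be randomized, and may depend on the whole history of the walk. Let $C^*_G$ be the expected number of steps needed to visit all vertices of $G$, maximized over the start vertex and the rule. An upper bound holds for every $E$-process on $G$ precisely when it holds for $C^*_G$.

Throughout, $G=(V,E)$ is a simple connected graph with $n\ge3$ vertices and $m$ edges, whose degrees are even and at most $\D$. The letters $c,K$ denote positive constants which depend only on $\D$ and may change from line to line. The same applies to the constants in $O,\Omega,\Theta$. We write $\g=1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue of the transition matrix of the simple random walk.

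A {\em trap} with {\em centre} $v$ is a connected subgraph of $G$ which has all degrees even and contains every edge of $G$ at $v$. Its {\em size} is its number of vertices. The graph $G$ is {\em $\ell$-good} in the sense of \cite{BCF} if and only if every trap has size at least $\ell$. The main theorem of \cite{BCF} states that for such graphs
\begin{equation}\label{old}
C^*_G=O\left(n+\frac{n\log n}{\ell\g}\right).
\end{equation}

Orenshtein and Shinkar \cite{OS} proved a similar bound for the edge cover time of regular graphs, in terms of the girth. They also showed that $C^*_G$ exceeds the cover time of the simple random walk by at most $m$. Combined with the hitting time bound of Oliveira and Peres \cite{OP} and Matthews' inequality \cite{Ma}, this gives
\begin{equation}\label{old2}
C^*_G=O(n\log n/\sqrt\g).
\end{equation}
Sharp results are known for random $r$-regular graphs when the unvisited edge is chosen uniformly. The cover time is then asymptotic to $rn/2$ for even $r\ge4$ \cite{CF}, and to $n\log n/(r-2)$ for odd $r$ \cite{CFJ,Jo}.

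For the simple random walk, the order of the cover time is known on every graph. Ding, Lee and Peres \cite{DLP} proved that it is $m(\E\max_x\phi_x)^2$, where $\phi$ is the {\em Gaussian free field}, the centred Gaussian vector whose covariance is the pseudo-inverse of the Laplacian of $G$. Our main result is a corresponding formula for the $E$-process. Put
\[
M_G=\E\max_{H\text{ a trap}}\ \min_{x\in H}\phi_x .
\]
This is the expected value of the highest level $h$ for which $\{x:\phi_x\ge h\}$ contains a trap.

\begin{theorem}\label{main}
Let $G$ be a connected $n$ vertex graph whose degrees are even, at least $4$ and at most $\D$. Then
\[
C^*_G=\Theta\left(n(1+M_G^2)\right).
\]
\end{theorem}

We record some consequences and comments.
\begin{itemize}
\item[i)] Nothing is assumed about expansion or girth. The lower bound is attained by a deterministic rule. Thus on each of these graphs, no bound valid for all rules can improve on Theorem \ref{main} by more than a constant factor. In particular, the cover time is linear for all rules if and only if $M_G=O(1)$.

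\item[ii)] Estimating $M_G$ in terms of $\ell$ and $\g$ gives the following, proved in Section \ref{spectral}.
\begin{corollary}\label{cor}
If $G$ is as in Theorem \ref{main} and is $\ell$-good, then
\[
C^*_G=O\left(\frac{n\log n}{\ell}+\frac{n\log n}{e^{c\ell}\sqrt\g}\right).
\]
\end{corollary}
This is always $O(n\log n/(\ell\sqrt\g))$, so it improves both \eqref{old} and \eqref{old2}. If $\ell\ge a\log n$ for a fixed $a>0$, it is linear as soon as $\g\ge n^{-ca}$, whereas \eqref{old} needs $\g=\Omega(1)$.

\item[iii)] Theorem \ref{main} and Corollary \ref{cor} are both false if vertices of degree 2 are allowed. In Section \ref{two} we give examples, and prove the following.
\begin{theorem}\label{deg2}
If $G$ is $\ell$-good, possibly with vertices of degree $2$, then
\[
C^*_G=O\left(\frac{n\log n}{\sqrt\g+\ell\g}\right).
\]
\end{theorem}
This is the smaller of \eqref{old} and \eqref{old2}. The proof of \eqref{old} in the arXiv version of \cite{BCF} has $\min(\ell,\log n)$ in place of $\ell$. What we add is a proof for all $\ell$, and matching examples.

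\item[iv)] The proof of Theorem \ref{main} also gives the worst case {\em edge} cover time, on replacing traps by cycles in the definition of $M_G$. See the end of Section \ref{cover}.
\end{itemize}

\subsection{Random walk properties}\label{RW}

\paragraph{The Gaussian free field}
Let $L$ be the Laplacian of $G$, so that $\langle f,Lf\rangle=\cE(f)=\sum_{xy\in E}(f(x)-f(y))^2$ and $0\preceq L\preceq 2\D I$. We write $\cE_A(f)$ for the same sum over the edges of the induced subgraph $G[A]$. Let $\mu_A$ be the uniform probability vector on $A$, and $\bar f_A=\langle\mu_A,f\rangle$. For a vector $a$ with zero sum, define
\[
\|a\|_*^2=\langle a,L^+a\rangle=\Var\langle a,\phi\rangle=\max\{\langle a,f\rangle^2:\cE(f)\le1\}.
\]
For such $a$, and any $g$,
\begin{equation}\label{norms}
\|a\|_2\le\sqrt{2\D}\,\|a\|_*,\qquad \|Lg\|_*\le\sqrt{2\D}\,\|g\|_2 .
\end{equation}
The effective resistance between $x$ and $y$ is $\Var(\phi_x-\phi_y)$. Let $R$ be its maximum over $x,y$.

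Call $F:\mathbb R^V\to\mathbb R$ {\em $\sigma$-Lipschitz} if $|F(f)-F(g)|\le\sigma\sqrt{\cE(f-g)}$ for all $f,g$. Since $\phi$ is the image of a standard Gaussian vector under $(L^+)^{1/2}$, the Gaussian Poincar\'e and concentration inequalities (see \cite{Le}) give
\begin{equation}\label{conc}
\Var F(\phi)\le\sigma^2,\qquad \Pr\big(F(\phi)\ge\E F(\phi)+z\big)\le e^{-z^2/2\sigma^2}\quad(z\ge0).
\end{equation}

\paragraph{Visits to families of sets}
Let $\cW$ be a simple random walk from $u$. Giving it exponential holding times of mean 1 does not change expected hitting times, and we do so when convenient. Let $\cL_t(x)$ be the time spent at $x$ up to time $t$, divided by the degree $d(x)$, and let $\tau(s)=\inf\{t:\cL_t(u)\ge s\}$. Let $\eta=\phi-\phi_u$ be independent of $\cW$. We use three known facts. For $s>0$, as vectors indexed by $V$,
\begin{align}
\cL_{\tau(s)}+\tfrac12\eta^2\quad&\text{has the same law as}\quad\tfrac12(\eta+\sqrt{2s})^2,\label{RK}\\
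\cL_{\tau(s)}\quad&\text{is stochastically dominated by}\quad\tfrac12(\eta+\sqrt{2s})_+^2.\label{dom}
\end{align}
Here \eqref{RK} is the generalized second Ray--Knight theorem \cite{EKMRS}, and \eqref{dom} is due to Lupu \cite{Lu} and Zhai \cite[Theorem 3.1]{Zh}. Also, if $\theta$ is a stopping time of finite mean with $\cW(\theta)=u$, then by \cite[Chapter 2]{AF}
\begin{equation}\label{occ}
\E_u\theta=2m\,\E_u\cL_\theta(u).
\end{equation}

For a nonempty family $\cF$ of nonempty vertex sets, let $T_\cF$ be the first time by which $\cW$ has visited at least one vertex of each member. Put
\[
Y_\cF(f)=\max_{S\in\cF}\min_{x\in S}f(x),\qquad X_\cF(f)=\max_{S\in\cF}\bar f_S ,
\]
and omit the argument when $f=\phi$. The next lemma adapts the method of \cite{DLP,Zh} from vertices to sets.

\begin{lemma}\label{hit}
For every start vertex $u$,
\[
m\big((\E Y_\cF)_+^2-2R\big)\ \le\ \E_uT_\cF\ \le\ 128\,m\big(\E X_\cF+2\sqrt R\big)^2 .
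\]
\end{lemma}
\proofstart
Let $\theta$ be the first time at or after $T_\cF$ at which $\cW$ is at $u$. Hitting times are at most $2mR$ by the commute time identity, so $\E\theta\le\E T_\cF+2mR$. If a member of $\cF$ is unvisited at $\tau(s)$, then $\cL_\theta(u)\ge s$. By \eqref{dom} and the symmetry of $\eta$, this has probability at least $\Pr(Y_\cF(\eta)\ge\sqrt{2s})$. Integrating over $s$,
\[
\E\cL_\theta(u)\ge\tfrac12\E\big[Y_\cF(\eta)_+^2\big]\ge\tfrac12(\E Y_\cF)_+^2 .
\]
The lower bound follows from \eqref{occ}.

For the upper bound, use \eqref{RK} to couple $(\cW,\eta)$ with a copy $\eta'$ of $\eta$ so that $\cL_{\tau(s)}+\frac12\eta^2=\frac12(\eta'+\sqrt{2s})^2$. Let $p$ be the probability that some member of $\cF$ is unvisited at $\tau(s)$. On this event let $S$ be the first such member in a fixed order. For $x\in S$ we have $\sqrt{2s}\le|\eta_x|-\eta'_x$, and so
\[
\sqrt{2s}\le\frac1{|S|}\sum_{x\in S}|\eta_x|+X_\cF(-\eta')_+ .
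\]
Given $\cW$, the first term has mean at most $\sqrt R$. The variable $X_\cF(-\eta')$ has mean $\E X_\cF$. It is at least a fixed centred Gaussian variable of variance at most $R$, so its negative part has mean at most $\sqrt R$. Hence $p\sqrt{2s}\le\E X_\cF+2\sqrt R$.

Take $s=8(\E X_\cF+2\sqrt R)^2$, so that $p\le1/4$. By \eqref{occ} and Markov's inequality, $\Pr(\tau(s)>8ms)\le1/4$. Thus $\Pr(T_\cF\le8ms)\ge1/2$ from every start vertex, and $\E_uT_\cF\le16ms$.
\proofend

To bound $\E Y_\cF$ from below, we use the fact that $\phi$ contains a component of independent noise.

\begin{lemma}\label{noise}
Let $\cF$ consist of $N$ disjoint sets, each of size at most $k$. Suppose the effective resistance between any two vertices of their union is at most $\sigma^2$.
\begin{itemize}
\item[(a)] If $\log N\ge Kk(1+\sigma^2)$ for a sufficiently large $K$, then $\E Y_\cF\ge c\sqrt{(\log N)/k}$.
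\item[(b)] If $\sigma\le b$ and $k\le b\log(2N)$, then $\E Y_\cF\ge-K_b$, where $K_b$ depends only on $b$ and $\D$.
\end{itemize}
\end{lemma}
\proofstart
Fix a vertex $o$ in one member of $\cF$. On $V\sm\{o\}$ the covariance of $\phi-\phi_o$ is the inverse of a principal submatrix of $L$, so it is at least $I/2\D$. We may therefore write $\phi-\phi_o=\zeta+\xi$ there. Here the $\xi_x$ are independent $N(0,1/2\D)$ variables, and $\zeta$ is a centred Gaussian vector independent of $\xi$, with $\Var\,\zeta_x\le\sigma^2$ on $\bigcup\cF$.

Let $\omega(z)=-\log\Pr(\xi_x\ge z)$. This function is increasing, is $O(1+z^2)$, and tends to 0 as $z\to-\infty$. For real $h$ let $w=\E\,\omega(h+\sigma|Z|)$, with $Z$ standard normal. We claim that
\begin{equation}\label{claim}
N\ge25\ \text{ and }\ 8kw\le\tfrac12\log N\quad\text{imply}\quad\E Y_\cF\ge h-\sigma .
\end{equation}
Call a member $S\not\ni o$ {\em good} if $\sum_{x\in S}\omega(h-\zeta_x)\le8kw$. By Markov's inequality each fails to be good with probability at most $1/8$. So with probability at least $3/4$ there are at least $(N-1)/2\ge2\sqrt N$ good members. Given $\zeta$, each good member independently has $\min_S(\zeta+\xi)\ge h$ with probability at least $e^{-8kw}\ge N^{-1/2}$. Hence
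\[
\Pr(Y_\cF-\phi_o\ge h)\ge\tfrac34(1-e^{-2})>\tfrac12 .
\]
The function $Y_\cF(f)-f(o)$ is $\sigma$-Lipschitz, so by \eqref{conc} its mean is within $\sigma$ of its median. This proves \eqref{claim}.

For (a), we have $w\le K_0(1+\sigma^2+h^2)$ for some constant $K_0\ge1$. Take $h=\sqrt{(\log N)/(32K_0k)}$. If $\log N\ge128K_0k(1+\sigma^2)$, then $h^2\ge4(1+\sigma^2)$, and \eqref{claim} gives $\E Y_\cF\ge h/2$.

For (b), if $N\ge25$ then $k\le2b\log N$. By dominated convergence some $h$, depending only on $b$ and $\D$, has $w\le1/(32b)$, and \eqref{claim} applies. If $N<25$ then $k\le b\log50$, and the trivial bound $\E Y_\cF\ge-k\sigma$ suffices.
\proofend

\section{Proof of main result}

We construct two families of sets. The first, $\cP$, is a packing of traps which a rule can protect. The second, $\cS$, is a family of paths such that every trap contains one. Lemma \ref{hit} then bounds $C^*_G$ from below in terms of $\E Y_\cP$, and from above in terms of $\E X_\cS$. The main work is to show that these two quantities are comparable.

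\subsection{Properties of the edge-process}

As in \cite{BCF}, an edge is {\em blue} until it is first crossed, and {\em red} afterwards. A step has the colour of the edge it is about to use. Suppose all blue degrees are even, and a run of blue steps begins at $z$. Whenever the walk is at a vertex other than $z$, that vertex has odd blue degree. So the run can end only at $z$, and it leaves all blue degrees even. It follows that the red steps join up to form a simple random walk $\cW$, as observed in \cite{BCF,OS}. Part (b) below extends an example with triangles in \cite{OS}.

\begin{observation}\label{red}
(a) If every trap contains a member of $\cF$, then $C^*_G\le m+\max_u\E_uT_\cF$.

(b) If $\cF$ is a family of vertex disjoint traps, then $C^*_G\ge\max_u\E_uT_\cF$.
\end{observation}
\proofstart
(a) Just before red step $t+1$, the process has made at most $m+t$ steps, all blue degrees are even, and none of $\cW(0),\dots,\cW(t)$ has a blue edge. If $v$ is unvisited, its blue component is a trap avoiding these vertices. This is impossible for $t=T_\cF$.

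(b) Call a blue edge {\em permitted} unless it belongs to a member of $\cF$ which $\cW$ has not yet reached. The rule selects the first permitted edge in a fixed order. We check inductively that there always is one. When a blue run begins at $z$, the unreached members are entirely blue, so the permitted edges form an even degree subgraph. By parity, a permitted edge is available whenever the run is at a vertex other than $z$. At $z$ all blue edges are permitted, as $\cW$ has reached $z$. Under this rule the centre of a member stays unvisited until $\cW$ reaches that member.
\proofend

\subsection{Traps and cells}

We say that a vertex set $A$ contains a trap if $G[A]$ does. Let $\partial A$ be the set of edges with exactly one end in $A$, and let $V_4$ be the set of vertices of degree at least 4.

\begin{lemma}\label{traps}
Let $A\subseteq V$ be nonempty.
\begin{itemize}
\item[(a)] If $A$ contains no trap, then $|\partial A|\ge|A\cap V_4|/6$.
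\item[(b)] If $G[A]$ has diameter at most $D$ and contains a trap, then it contains one of size at most $\D^2D$.
\item[(c)] Suppose $V_4=V$. There is a constant $K_1\ge1$ such that, if $A$ contains no trap of size at most $K_1\log(2|A|)$, then $|\partial A|\ge|A|/12$.
\end{itemize}
\end{lemma}
\proofstart
The set $A$ contains a trap with centre $v$ if and only if it contains $v$ and all its neighbours, and each component of $G[A]-v$ has an even number of these neighbours. Necessity is the handshake lemma. For sufficiency, pair the neighbours within components, and join each pair by a shortest path of $G[A]-v$. Take the symmetric difference of these paths, add the edges at $v$, and keep the component of $v$.

(a) We may assume $G[A]$ is connected. Let $q\le|\partial A|$ be the number of vertices of $A$ with a neighbour outside $A$. By the criterion above, all other vertices of $A$ are cut vertices of $G[A]$. So there are at most $q$ non-cut vertices.

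Consider the tree of blocks and cut vertices of $G[A]$. Each leaf is a block with a non-cut vertex, so there are at most $q$ leaves. Hence the degrees of the tree nodes of degree at least 3 sum to at most $3q$. A cut vertex of degree at least 3 in $G[A]$ lies in at least three blocks, or in a block with at least three vertices. In the second case, that block has at least three cut vertices, or has a non-cut vertex and at most two cut vertices. So there are at most $3q+2q$ such cut vertices, and $|A\cap V_4|\le6q$.

(b) Let $v$ be the centre of a trap in $A$. The graph $G[A]-v$ is covered by its balls of radius $D-1$ about the neighbours of $v$, and a shortest path has at most $2D-1$ vertices in each ball. The construction above gives a trap of size at most $1+\frac\D2\cdot\D(2D-1)\le\D^2D$.

(c) We use ball growing, as in \cite{Aw}. Repeatedly remove from what remains of $G[A]$ a ball $A_i$ of the remaining graph which sends at most $|A_i|/24$ edges to the rest of that graph. A ball without this property grows by a factor $1+1/(24\D)$ when its radius increases by one. So each $A_i$ can be taken to have radius $O(\log(2|A|))$. If $K_1$ is large then, by (b), no $A_i$ contains a trap. By (a),
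\[
|A|/6\le\sum_i|\partial A_i|\le|\partial A|+2|A|/24 .
\]
\proofend

For the rest of Section 2, $G$ has minimum degree at least 4. Build $\cP$ greedily, each time adding a smallest trap which is vertex disjoint from those already chosen, until none is left. Then
\begin{equation}\label{greedy}
\text{every trap of size $k$ meets a member of $\cP$ of size at most $k$.}
\end{equation}
Fix a constant $\epsilon>0$ such that $\epsilon s^{5/6}\le s/(96\D K_1\log(2s))$ for all $s\ge1$. A {\em cell} is an inclusion-minimal nonempty set $B$ satisfying
\begin{equation}\label{cell}
|\partial B|\le\epsilon|B|^{5/6}.
\end{equation}
Cells exist, since $V$ satisfies \eqref{cell}. They may overlap.

\begin{lemma}\label{cells}
Let $B$ be a cell, and $k=K_1\log(2|B|)$.
\begin{itemize}
\item[(a)] At least $|B|/(96\D k)$ members of $\cP$ of size at most $k$ lie inside $B$.
\item[(b)] For every $f$, we have $\big(\sum_{x\in B}|f(x)-\bar f_B|^3\big)^{1/3}\le K\sqrt{\cE_B(f)}$.
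\item[(c)] If the support of $g:V\to[0,\infty)$ contains no cell, then $\|g\|_3\le K\sqrt{\cE(g)}$.
\end{itemize}
\end{lemma}
\proofstart
(a) Let $U$ be the union of the members of $\cP$ of size at most $k$. By \eqref{greedy} and Lemma \ref{traps}(c),
\[
|B\sm U|/12\le|\partial(B\sm U)|\le|B|/24+\D|B\cap U| .
\]
So $|B\cap U|\ge|B|/(48\D)$, and at least $|B|/(48\D k)$ of these members meet $B$. They are connected and disjoint, so at most $|\partial B|\le|B|/(96\D k)$ of them are not inside $B$.

(c) This is the usual passage from an isoperimetric to a Sobolev inequality (see \cite{Va}). Every subset $A$ of the support has $|\partial A|\ge\epsilon|A|^{5/6}$. By the inequalities of Minkowski and Cauchy--Schwarz,
\begin{align*}
\Big(\sum_x g(x)^3\Big)^{5/6}=\|g^{5/2}\|_{6/5}&\le\int_0^\infty|\{g^{5/2}>z\}|^{5/6}\,dz\\
&\le\frac1\epsilon\sum_{xy\in E}|g(x)^{5/2}-g(y)^{5/2}|\le K\sqrt{\cE(g)}\Big(\sum_x g(x)^3\Big)^{1/2}.
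\end{align*}

(b) Let $A\subset B$ with $1\le|A|\le|B|/2$. Twice the number of edges between $A$ and $B\sm A$ is $|\partial A|+|\partial(B\sm A)|-|\partial B|$. By the minimality of $B$ and concavity, this is at least
\[
\epsilon\left(|A|^{5/6}+|B\sm A|^{5/6}-|B|^{5/6}\right)\ge\epsilon\left(|A|^{5/6}-\tfrac56|A|\,|B\sm A|^{-1/6}\right)\ge\tfrac\epsilon6|A|^{5/6}.
\]
Let $a$ be a median of $f$ on $B$. The calculation in (c) now applies in $G[B]$ to $(f-a)_+$ and to $(a-f)_+$. Replacing $a$ by $\bar f_B$ at most doubles the norm.
\proofend

The next lemma says that the best packed traps in a cell are, in their entirety, almost as high as the average of the field over the cell.

\begin{lemma}\label{defect}
For each cell $B$ there is a function $\Phi_B:\mathbb R^V\to\mathbb R$ with $\E\Phi_B(\phi)\le K$ such that, for all $f,f'$,
\[
\bar f_B\le Y_\cP(f)+\Phi_B(f),\qquad|\Phi_B(f)-\Phi_B(f')|\le K|B|^{-1/9}\sqrt{\cE_B(f-f')}.
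\]
\end{lemma}
\proofstart
From the traps in Lemma \ref{cells}(a) we can form $J$ disjoint groups $\cF_1,\dots,\cF_J$ of $J$ traps each, where $J\ge\max(1,c|B|^{1/3})$. Put
\[
\Phi_B(f)=\bar f_B-\frac1J\sum_{j=1}^JY_{\cF_j}(f).
\]
The first inequality holds because $Y_{\cF_j}\le Y_\cP$. The traps have size at most $K\log(2J)$, and effective resistances between vertices of $B$ are at most $K$ by Lemma \ref{cells}(b). So Lemma \ref{noise}(b) gives $\E\Phi_B(\phi)\le K$. Finally let $g=f-f'$. The groups occupy disjoint subsets of $B$, so
\[
|\Phi_B(f)-\Phi_B(f')|\le\frac1J\sum_{j}\max_{x\in\bigcup\cF_j}|g(x)-\bar g_B|\le J^{-1/3}\Big(\sum_{x\in B}|g(x)-\bar g_B|^3\Big)^{1/3}.
\]
Now apply Lemma \ref{cells}(b).
\proofend

By duality, every average of the field is close to a mixture of cell averages. For a probability distribution $\nu$ on the cells, write $\hat\nu=\sum_B\nu(B)\mu_B$.

\begin{lemma}\label{dual}
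For every probability vector $\mu$ on $V$ there is a distribution $\nu$ on the cells with $\|\mu-\hat\nu\|_*\le K\|\mu\|_\infty^{1/3}$.
\end{lemma}
\proofstart
Given $f$, let $a=\max_B\bar f_B$, the maximum being over cells. The support of $(f-a)_+$ contains no cell. By H\"older's inequality and Lemma \ref{cells}(c),
\[
\min_\nu\langle\mu-\hat\nu,f\rangle=\langle\mu,f\rangle-a\le\|\mu\|_{3/2}\|(f-a)_+\|_3\le K\|\mu\|_\infty^{1/3}\sqrt{\cE(f)} .
\]
The set of $f$ with zero sum and $\cE(f)\le1$ is compact and convex. By the minimax theorem, a single $\nu$ satisfies $\langle\mu-\hat\nu,f\rangle\le K\|\mu\|_\infty^{1/3}$ for all such $f$.
\proofend

\subsection{Cover time of the $E$-process}\label{cover}

Let $\G(v,\rho)$ be the set of vertices within distance $\rho$ of $v$. Let $Q=I-L/2\D$. This is a symmetric stochastic matrix with $0\preceq Q\preceq I$.

\begin{lemma}\label{spread}
Let $\rho\ge1$ be an integer such that $\G(v,\rho-1)$ contains no trap, and let $t=\lfloor\rho/2\rfloor$. If $g$ is supported on $\G(v,\lceil\rho/2\rceil-1)$, then
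\[
\|Q^tg\|_2\le Ke^{-c\rho}\|g\|_2,\qquad\|g-Q^tg\|_*\le K\|g\|_2 .
\]
\end{lemma}
\proofstart
Let $h$ be supported on $\G(v,\rho-1)$. Lemma \ref{traps}(a), applied to the level sets of $h^2$, gives
\[
\|h\|_2^2\le6\sum_{xy\in E}|h(x)^2-h(y)^2|\le6\sqrt{2\D\,\cE(h)}\,\|h\|_2 .
\]
Hence $\|Qh\|_2^2\le\langle h,Qh\rangle=\|h\|_2^2-\cE(h)/2\D\le(1-c)\|h\|_2^2$. For $j\le t$ the vector $Q^jg$ is supported on $\G(v,\rho-1)$, so $\|Q^jg\|_2\le e^{-cj}\|g\|_2$. The second bound follows from \eqref{norms} and $g-Q^tg=\frac1{2\D}\sum_{j<t}LQ^jg$.
\proofend

Let $\rho(v)\ge1$ be the least $\rho$ for which $\G(v,\rho)$ contains a trap. A {\em probe} of {\em radius} $\rho$ is a path with $\lceil\rho/2\rceil$ vertices, starting at a vertex $v$ with $\rho(v)=\rho$. Let $\cS$ be the family of probes. A trap with centre $v$ is connected and leaves $\G(v,\rho(v)-1)$, so it contains a probe. Writing $\alpha=\E Y_\cP$ and $\beta=\E X_\cS$, we therefore have
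\begin{equation}\label{sandwich}
\alpha\le M_G\le\beta .
\end{equation}

\begin{lemma}\label{res}
We have $\alpha\ge c\sqrt R-K$ and $C^*_G\ge cn(1+R)$.
\end{lemma}
\proofstart
Apply Lemma \ref{dual} to the point masses at two vertices at effective resistance $R$. This gives $\nu,\nu'$ with $\|\hat\nu-\hat\nu'\|_*\ge\sqrt R-K$. By convexity, some cells $B,B'$ have $\|\mu_B-\mu_{B'}\|_*\ge\sqrt R-K$. Lemma \ref{defect} and \eqref{conc} give $\E[\Phi_B(\phi)_+]\le K$, and likewise for $B'$. Thus
\[
\alpha\ge\E\max(\bar\phi_B,\bar\phi_{B'})-K=\frac{\|\mu_B-\mu_{B'}\|_*}{\sqrt{2\pi}}-K ,
\]
which proves the first bound.

Next choose $f$ with $\cE(f)\le1$ and $\bar f_B-\bar f_{B'}\ge\sqrt R-K$, and members $H\subseteq B$ and $H'\subseteq B'$ of $\cP$. Let $a=\min_Hf$ and $a'=\max_{H'}f$. By Lemma \ref{cells}(b), $a-a'\ge\sqrt R-K$.

Let $h(x)$ be the expected hitting time of $H$ from $x$, and let $\pi(x)=d(x)/2m$. Then $h=0$ on $H$ and $Lh=d$ off $H$. So for any $g$ vanishing on $H$,
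\[
(2m\langle\pi,g\rangle)^2=\langle Lh,g\rangle^2\le\cE(h)\cE(g)=2m\langle\pi,h\rangle\,\cE(g).
\]
The same holds for $H'$. The functions $(a-f)_+$ and $(f-a')_+$ vanish on $H$ and $H'$ respectively. They have energy at most 1, and their sum is everywhere at least $a-a'$. So one of $H,H'$ has expected hitting time at least $m(a-a')_+^2/2$ from some vertex. By Observation \ref{red}(b), $C^*_G\ge m(\sqrt R-K)_+^2/2$. Since also $C^*_G\ge n-1$, the second bound follows.
\proofend

\begin{lemma}\label{compare}
We have $\beta\le K(1+\alpha_+)$.
\end{lemma}
\proofstart
Let $\Lambda\ge1$ be least such that, for every $k$, at most $e^{\Lambda k}$ members of $\cP$ have size at most $k$. If $\Lambda>1$ then equality holds for some $k$. Lemma \ref{noise}(a), with $\sigma^2=R$, shows that $\Lambda\le K(1+R)$ or $\alpha\ge c\sqrt\Lambda$. In either case Lemma \ref{res} gives
\begin{equation}\label{Lam}
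\sqrt\Lambda\le K(1+\alpha_+).
\end{equation}

We next count probes. If $\rho(v)=\rho$, then $\G(v,\rho)$ contains a trap of size at most $k=2\D^2\rho$ by Lemma \ref{traps}(b). By \eqref{greedy}, $v$ is within distance $\rho$ of a member of $\cP$ of size at most $k$. So there are at most $e^{\Lambda k}k\D^{\rho+1}$ such vertices $v$, and each starts at most $\D^\rho$ probes. Thus there are at most $e^{K\Lambda\rho}$ probes of radius $\rho$.

Fix a probe $S$ of radius $\rho$, and let $\mu=Q^{\lfloor\rho/2\rfloor}\mu_S$. By Lemma \ref{spread}, $\|\mu\|_\infty\le Ke^{-c\rho}$ and $\|\mu_S-\mu\|_*\le K/\sqrt\rho$. Take $\nu$ from Lemma \ref{dual}, so that $\|\mu-\hat\nu\|_*\le Ke^{-c\rho}$. Using \eqref{norms},
\begin{equation}\label{nu}
\|\mu_S-\hat\nu\|_*\le K/\sqrt\rho,\qquad\|\hat\nu\|_\infty\le Ke^{-c\rho}.
\end{equation}
Define
\[
Z_S(f)=\langle\mu_S-\hat\nu,f\rangle+\sum_B\nu(B)\Phi_B(f).
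\]
By Lemma \ref{defect}, $\bar f_S\le Y_\cP(f)+Z_S(f)$ for every $f$, and $\E Z_S(\phi)\le K$.

We claim that $Z_S$ is $(K/\sqrt\rho)$-Lipschitz. For the linear term this is \eqref{nu}. For the sum, let $g=f-f'$. Then
\begin{align*}
\Big(\sum_B\nu(B)\,|\Phi_B(f)-\Phi_B(f')|\Big)^2&\le K\sum_B\nu(B)|B|^{-2/9}\cE_B(g)\\
&\le K\cE(g)\max_x\sum_{B\ni x}\nu(B)|B|^{-2/9}\ \le\ K\cE(g)\,\|\hat\nu\|_\infty^{2/9}.
\end{align*}
The last step is H\"older's inequality, as $\hat\nu(x)=\sum_{B\ni x}\nu(B)/|B|$. The claim now follows from \eqref{nu}.

By \eqref{conc} and a union bound, for $z$ at least a large constant times $\sqrt\Lambda$,
\[
\Pr\Big(\max_{S\in\cS}Z_S(\phi)\ge K+z\Big)\le\sum_{\rho\ge1}e^{K\Lambda\rho-c\rho z^2}\le2e^{-cz^2/2}.
\]
Hence $\beta\le\alpha+K\sqrt\Lambda$, and \eqref{Lam} completes the proof.
\proofend

\noindent{\em Proof of Theorem \ref{main}.}
By \eqref{sandwich} and Lemmas \ref{res} and \ref{compare},
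\[
-K\le\alpha\le M_G\le\beta\le K(1+\alpha_+),\qquad\sqrt R\le K(1+\alpha_+).
\]
So $1+M_G^2=\Theta(1+\alpha_+^2)$. Also $m=\Theta(n)$. Observation \ref{red}(a) and Lemma \ref{hit}, applied to $\cS$, give
\[
C^*_G\le m+128m(\beta+2\sqrt R)^2\le Kn(1+\alpha_+^2).
\]
Observation \ref{red}(b) and Lemma \ref{hit}, applied to $\cP$, give $m\alpha_+^2\le C^*_G+2mR$. Since $n(1+R)\le KC^*_G$ by Lemma \ref{res}, we obtain $n(1+\alpha_+^2)\le KC^*_G$.
\proofend

For the edge cover time, read ``cycle'' for ``trap'', with any vertex of the cycle as centre. Observation \ref{red} still holds, since every edge of an even degree graph lies on a cycle. Lemma \ref{traps}(a) holds because a set inducing a forest has $|\partial A|\ge\sum_{x\in A}(d(x)-2)$. Lemma \ref{traps}(b) holds because a graph of diameter $D$ with a cycle has one of length at most $2D+1$. The rest of the proof is unchanged.

\section{Discussion and examples}

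\subsection{Proof of Corollary \ref{cor}}\label{spectral}

Let $\rho=\lceil\ell/2\D^2\rceil$ and $t=\lfloor\rho/2\rfloor$. By Lemma \ref{traps}(b), no ball of radius $\rho-1$ contains a trap. So every trap contains a member of the family $\cS'$ of all paths with $\lceil\rho/2\rceil$ vertices. Lemma \ref{traps}(c) with $A=V$ shows that $\ell=O(\log n)$, and so $|\cS'|\le n\D^\rho\le n^K$. By the standard bound for the maximum of Gaussian variables, and Lemma \ref{spread},
\[
M_G\le K\sqrt{\log n}\,\max_{S\in\cS'}\|\mu_S-\mu_V\|_*\le K\sqrt{\log n}\,\Big(\frac1{\sqrt\ell}+\max_f\|Q^tf\|_\infty\Big),
\]
where $f$ ranges over functions with zero sum and $\cE(f)\le1$.

Fix such an $f$. Then $\|f\|_2^2\le1/\g$. The function $F=Q^tf$ also has zero sum and $\cE(F)\le1$. Changing sign if necessary, let $F(x_0)=\|F\|_\infty=a$, and let $x_0,x_1,\dots$ be a shortest path to a vertex where $F\le0$. By Cauchy--Schwarz, $F(x_j)\ge a-\sqrt j$. So at least $a^2/4$ vertices of the path have $F\ge a/2$.

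On the other hand, Lemma \ref{spread} applied to the point mass at $x_j$ gives
\[
F(x_j)^2\le Ke^{-c\rho}\sum_{z\in\G(x_j,t)}f(z)^2 .
\]
Each $z$ lies in at most $2t+1$ of these balls. Summing over $j$, we get $a^4\le K(2t+1)e^{-c\rho}/\g$, and so $a^2\le Ke^{-c\ell}/\sqrt\g$. As $M_G\ge-K$ and $\ell=O(\log n)$, the corollary follows from Theorem \ref{main}.
\proofend

\subsection{Allowing vertices of degree two}\label{two}

Let $G$ consist of a long cycle and a triangle with one common vertex $z$. The triangle is a trap, and every trap contains $z$, so $-K\le M_G\le0$. But the triangle has expected hitting time $\Omega(n^2)$ from the far side of the cycle, so $C^*_G=\Omega(n^2)$ by Observation \ref{red}(b). Thus Theorem \ref{main} needs its minimum degree condition.

\medskip
\noindent{\em Proof of Theorem \ref{deg2}.}
Let $r=1/\sqrt\g$. For a nonempty set $S$ define
\[
\kappa(S)=\min\{\cE(g)+\g\|g\|_2^2:\ g=1\text{ on }S\},
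\]
so that $\g|S|\le\kappa(S)\le\g n$. Suppose $f$ vanishes on $S$, and let $a=\langle\pi,f\rangle$. Then $\sum_xd(x)(f(x)-a)^2\le\cE(f)/\g$. Taking $g=1-f/a$ if $a\ne0$, we see that $a^2\kappa(S)\le2\cE(f)$. Hence
\[
\sum_xd(x)f(x)^2\le\cE(f)/\g+2ma^2\le5m\,\cE(f)/\kappa(S).
\]
So the least eigenvalue of the walk killed on $S$ is at least $\kappa(S)/5m$. By the spectral expansion of the killed walk in continuous time, from any start vertex,
\begin{equation}\label{tail}
\Pr(S\text{ is unvisited by $\cW$ at time }t)\le\sqrt m\;e^{-t\kappa(S)/5m}.
\end{equation}

Let $\rho=\lceil\ell/2\D^2\rceil$, and suppose first that $\rho<2r+1$, so that $\ell=O(r)$. Here we only need to recover \eqref{old2}. Let $g(x)=1$. If $g\ge1/2$ everywhere, then $\g\|g\|_2^2\ge\g n/4\ge c/r$, because $\g=\Omega(n^{-2})$. Otherwise a shortest path from $x$ to $\{g<1/2\}$, of length $j$ say, shows that $\cE(g)+\g\|g\|_2^2\ge1/(4j)+\g j/4\ge1/(2r)$. So $\kappa(\{x\})\ge c/r$. Applying \eqref{tail} and Observation \ref{red}(a) to the single vertices gives $C^*_G=O(nr\log n)$, as required.

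Now suppose $\rho\ge2r+1$, so that $\ell\ge r$. As in Section \ref{spectral}, no ball of radius $\rho-1$ contains a trap, and every trap contains a member of $\cS'$. Let $S\in\cS'$ have $b(S)$ vertices in $V_4$. Given $g$ with $g=1$ on $S$, put $h(x)=g(x)\,(1-\mathrm{dist}(x,S)/r)_+$. For $0\le z<1$ the set $\{h^2>z\}$ contains $S$ and lies in a ball of radius $\rho-1$. By Lemma \ref{traps}(a),
\[
\frac{b(S)}6\le\sum_{xy\in E}|h(x)^2-h(y)^2|\le\sqrt{2\D\,\cE(h)}\,\|h\|_2\le Kr\big(\cE(g)+\g\|g\|_2^2\big),
\]
where we used $\cE(h)\le2\cE(g)+2\D\g\|g\|_2^2$. Thus $\kappa(S)\ge c\,(b(S)/r+\g\ell)$.

A non-backtracking random walk from the first vertex of $S$ follows $S$ with probability at least $\frac12\D^{-b(S)}$. Therefore $\sum_{S\in\cS'}\D^{-b(S)}\le2n$. Take $t=Kn(r+\log n/(\ell\g))$ with $K$ large. Then the bounds \eqref{tail} sum over $\cS'$ to at most $1/2$, and so $C^*_G\le m+2t$.

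Finally, the diameter of $G$ is $O(r\log n)$ by Alon and Milman \cite{AM}. Since $G$ is itself a trap, Lemma \ref{traps}(b) gives $\ell=O(r\log n)$. Equivalently $r=O(\log n/(\ell\g))$, and so $C^*_G=O(n\log n/(\ell\g))$.
\proofend

To see that this bound is attained, we modify the stretched expander example of \cite{OP}. Take a 6-regular graph on $N$ vertices with constant eigenvalue gap and girth $\Omega(\log N)$, as in \cite{LPS}. Let $3\le k\le c_0\log N$, where $c_0$ is a small constant. Greedily choose $k\lceil\sqrt N\rceil$ vertices at mutual distance at least $k$, and join them by new edges into a family $\cF$ of $\lceil\sqrt N\rceil$ disjoint $k$-cycles. The resulting graph $G_1$ has girth $k$ and constant gap, and hence $R=O(1)$. If $c_0$ is small enough, Lemmas \ref{hit} and \ref{noise}(a) give $\E_uT_\cF=\Omega(N\log N/k)$ on $G_1$.

Obtain $G$ by replacing every edge of $G_1$ by a path of length $j$, where $2\le j\le N^{O(1)}$. Then $n=\Theta(jN)$ and $G$ is $jk$-good. Also $\g=\Theta(j^{-2})$. The lower bound follows from the Poincar\'e inequality of $G_1$ and Cauchy--Schwarz along the paths, and the upper bound from a tent function on one path.

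The subdivided members of $\cF$ are disjoint traps, which can be entered only at vertices of $G_1$. The walk on $G$ traces out a simple random walk on $G_1$, each step of which takes expected time $j^2$. By Observation \ref{red}(b),
\[
C^*_G=\Omega(j^2N\log N/k)=\Omega(jn\log n/k).
\]
This matches Theorem \ref{deg2} for $\ell=jk$, which ranges in order from $\g^{-1/2}$ to the maximum possible value $\g^{-1/2}\log n$. The case $k=3$ matches it for all smaller $\ell$. So Theorem \ref{deg2} is of the optimal order whenever $\g\ge n^{-2+a}$ for a fixed $a>0$, and Corollary \ref{cor} does not extend to these graphs.

\subsection{Remaining questions}

Our constants depend on $\D$, and we do not know whether $C^*_G=\Theta(m(1+M_G^2))$ holds with absolute constants for all even degree graphs of minimum degree at least 4. Also, the upper bound in Theorem \ref{main} applies to every rule, but the lower bound uses the rule of Observation \ref{red}(b). We leave open whether the uniformly random rule is always within a constant factor of the worst one.

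\end{document}
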